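\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\real{\mathbb R}
\def\graph{{\mathcal G}}
\def\graphbar{\overline{\graph}}
\def\alg{{\mathcal A}}

\title{\bf Dirichlet to Neumann Maps \\
and the Dimension of Quantum Graph Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
A measure valued Dirichlet to Neumann map is studied on the metric boundary of an
arbitrary locally finite quantum graph with a nonnegative potential.
A necessary and sufficient condition is given for the map to be densely defined,
and the map is shown to be self adjoint and nonnegative.
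The boundaries which admit a densely defined map are classified up to homeomorphism.
The compact ones are exactly the compact metrizable spaces of dimension at most one.
Without compactness the sharp bound for the dimension is two.
\end{abstract}

\vskip 25pt

2020 Mathematics Subject Classification 34B45, 31C20, 54F45

\section{Introduction}

A Dirichlet to Neumann map sends a voltage prescribed on the boundary of a conductor
to the resulting boundary current. An infinite quantum graph $\graph$ acquires a
boundary $\partial \graphbar$ from its metric completion $\graphbar$. This boundary has
no smooth structure, so the current is best recorded as a measure.
Carlson \cite{Carlson12} constructed such a map for the equation $u'' = qu$ with $q \ge 0$.
He assumed that $\graphbar$ is compact, that distinct points can be separated by finitely
many cuts (weak connectivity), and that $q$ is integrable and satisfies a weighted
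square integrability condition. His main theorem states that the map, defined on
locally constant functions, is a densely defined, symmetric, nonnegative operator
from $C(\partial \graphbar)$ to the Radon measures. This construction, like its
sequels \cite{Carlson20,Carlson21}, is confined to compact boundaries of dimension zero.

Another line of work uses ideal boundaries built from the functions of finite energy.
Dirichlet and Neumann problems on the Royden and Kuramochi boundaries of networks are
treated in \cite{GHKLW,HS,Kasue}. A Dirichlet to Neumann form in $L^2$ of harmonic measure
is used in \cite{KLSS}, and the associated self adjoint operator was recently studied by
Nicolussi and Pu{\dj}a \cite{NP}. It is known \cite{GHKLW} that functions of finite energy
may fail to separate the points of the metric boundary. These results do not say which
spaces can be the metric boundary of a graph with a densely defined Dirichlet to Neumann map.

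This paper answers that question, assuming only that $\graph$ is connected and locally finite
and that $q \ge 0$ is integrable on each edge. Carlson's map is extended to a nonnegative
relation $\Lambda_q$ which is always self adjoint for the pairing of bounded continuous
functions with measures. It is a densely defined operator exactly when the functions of
finite energy separate boundary points and have no common zero. For compact $\graphbar$
this means that $q$ is integrable and that distinct boundary points have positive effective
resistance between them. For noncompact boundaries, density refers to the weak topology of the pairing.

The principal result, \thmref{main}, identifies all boundaries on which $\Lambda_q$ can be
densely defined. A compact metrizable space occurs if and only if its topological dimension
is at most one. Thus an interval, the Sierpi\'nski carpet and the Menger curve occur, while a
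disk does not. In general the boundaries which occur are the graphs of lower semicontinuous
functions on compact spaces of dimension at most one. They have dimension at most two, and
this bound is attained. The argument for the upper bound also shows that a separable, locally compact
space with a resistance metric has dimension at most one.

The second section sets up the energy spaces and the separation condition.
The third section defines $\Lambda_q$ and shows that it extends the map of \cite{Carlson12}.
An example shows that the formula used there loses nonnegativity if it is applied to every
continuous function for which it yields a measure.
The fourth section contains the dimension estimates and the construction of graphs with a
prescribed boundary. The last section proves self adjointness, describes the domain
explicitly for graphs of finite volume, and assembles the classification.

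\section{Foundations}

This section fixes notation and collects the facts about energy which are needed later.
The use of projections associated with finite sets comes from Kigami's theory of
resistance forms \cite{Kigami}.

\subsection{Metric graphs}

Throughout, $\graph$ is a connected, locally finite graph whose edges are intervals of finite
positive length. Loops and parallel edges are allowed, since they can be subdivided.
The volume of $\graph$ is the sum of the edge lengths.
The path metric is $d$, and $\graphbar$ is the completion, which need not be compact.
The boundary
\[ B = \partial \graphbar \]
consists of $\graphbar \setminus \graph$ together with the vertices of degree one, and is assumed
to be nonempty. It is closed, so it is a complete separable metric space, and it lies in the closure of
the vertex set. Points of $\graphbar \setminus B$ are interior points.

The completion is {\it weakly connected} if any two of its points can be separated by removing
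finitely many points of $\graph$. Let $\alg$ be the algebra of continuous functions on $\graphbar$
which are smooth on edges, and whose derivative vanishes near each vertex and outside
finitely many edges. Three results of Carlson will be used.
If $\graphbar$ is weakly connected, then for any two disjoint compact sets some $\phi \in \alg$
with $0 \le \phi \le 1$ equals $1$ on the first and $0$ on the second \cite[Lemma 3.5]{Carlson08}.
A graph of finite volume has a compact, weakly connected completion \cite{Carlson08}.
A compact completion is weakly connected if and only if $B$ is totally disconnected
\cite[Theorem 2.2]{Carlson20}.

\subsection{Forms and projections}

Let $q \ge 0$ be integrable on each edge, and put
\[ Q(f,g) = \int_{\graph} f'g' + qfg , \qquad Q(f) = Q(f,f). \]
The space $H_q$ consists of the continuous real functions on $\graph$ which are absolutely
continuous on edges and have $Q(f) < \infty$. The form with $q=0$ is written $Q_0$. Note that
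$H_q \subset H_0$. The Cauchy--Schwarz inequality along paths gives
\begin{equation} \label{holder}
|f(x) - f(y)|^2 \le d(x,y) Q_0(f).
\end{equation}
Functions in $H_0$ therefore extend continuously to $\graphbar$, where \eqref{holder} still holds.
For any $o \in \graphbar$ the norm $(Q(f) + f(o)^2)^{1/2}$ makes $H_q$ a Hilbert space with
continuous point evaluations.

The bounded functions in $H_q$ form an algebra $H_q^b$. For $c \ge 0$ the truncation
$T_cf = \max(-c,\min(f,c))$ satisfies $Q(T_cf) \le Q(f)$, and $Q(f - T_cf) \to 0$ as $c \to \infty$.

A continuous function $u$ is {\it $q$-harmonic} if $u'' = qu$ on each edge and the outgoing derivatives
sum to zero at each interior vertex. An equivalent condition is that $Q(u,\phi) = 0$ for all $\phi \in H_q$
with compact support in the interior. If $\graphbar$ is compact and $u$ is continuous on $\graphbar$
and $q$-harmonic, then
\begin{equation} \label{maxprin}
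\max_{\graphbar} |u| = \max_B |u| .
\end{equation}
Indeed, for $c > \max_B |u|$ the function $\phi = \max(u-c,0)$ has compact support in the interior.
Thus $0 = Q(u,\phi) \ge Q_0(\phi)$ and $\phi = 0$. The same applies to $-u$.

\begin{lem} \label{proj}
Let $S \subset B$ be nonempty and $f \in H_q$. Among the functions in $H_q$ which agree with $f$ on $S$
there is a unique one, $P_Sf$, minimizing $Q$. It is characterized among them by $Q(P_Sf,\phi) = 0$ for all
$\phi \in H_q$ vanishing on $S$. It is $q$-harmonic, depends linearly on $f$, and satisfies
$\sup |P_Sf| \le \sup_S |f|$.
\end{lem}

\begin{proof}
The functions vanishing on $S$ form a Hilbert space with inner product $Q$. Let $g$ represent the functional
$\phi \mapsto Q(f,\phi)$ on this space, and take $P_Sf = f - g$. If $c = \sup_S |f|$ is finite, then $T_cP_Sf$ is
also a minimizer, so it equals $P_Sf$.
\end{proof}

Fix nonempty finite sets $S_1 \subset S_2 \subset \cdots$ whose union is dense in $B$.

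\begin{lem} \label{limit}
Suppose $u_n \in H_q$, $\sup_n Q(u_n) < \infty$, and $u_n = P_{S_n}u_m$ for $m \ge n$. Then $u_n$ converges in $H_q$
to a function $u = P_Bu$. In particular $P_{S_n}f \to P_Bf$ for each $f \in H_q$.
\end{lem}

\begin{proof}
For $m \ge n$ the difference $u_m - u_n$ vanishes on $S_n$, so $Q(u_m - u_n) = Q(u_m) - Q(u_n)$.
The functions all agree on $S_1$, so the sequence is Cauchy. If $\phi$ vanishes on $B$, then
$Q(u,\phi) = \lim Q(u_n,\phi) = 0$. When $u_n = P_{S_n}f$, the limit agrees with $f$ on a dense subset of $B$,
hence on $B$.
\end{proof}

\subsection{Separated graphs}

Say that the pair $(\graph,q)$ is {\it separated} if the functions in $H_q$ separate the points of $B$ and have no
common zero in $B$. By truncation, $H_q$ may be replaced by $H_q^b$ here. Call $\graph$ separated if $(\graph,0)$ is.
This means that the effective resistance
\[ R(x,y) = \sup \{ |f(x) - f(y)|^2 \ : \ f \in H_0, \ Q_0(f) \le 1 \} \]
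is positive for all distinct $x,y \in B$.

\begin{lem} \label{sep}
(a) If $\graphbar$ is weakly connected, then $\graph$ is separated.

(b) If $(\graph,q)$ is separated, so is $\graph$. The converse holds if $q$ is integrable over $\graph$.

(c) If $\graphbar$ is compact and $(\graph,q)$ is separated, then $q$ is integrable over $\graph$.
\end{lem}

\begin{proof}
Part (a) follows from $\alg \subset H_0$. Part (b) follows from $H_q \subset H_0$, and from $H_q^b = H_0^b$ when $q$ is
integrable. For (c), each $x \in B$ has a neighborhood on which some $f \in H_q$ is bounded away from zero, and $q$ is
integrable there. Each point of $\graph$ has a neighborhood contained in finitely many edges. Now take a finite subcover.
\end{proof}

\section{The Dirichlet to Neumann map}

The map is defined here by Green's formula, which requires no clopen sets. It is then compared with limits of
finite graph derivatives and with the test function formula of \cite{Carlson12}. An example explains why that formula
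alone does not determine a satisfactory domain.

\subsection{Green's formula}

Let $C_b(B)$ be the space of bounded continuous real functions on $B$, and $M(B)$ the space of finite signed Borel measures,
all of which are Radon. Write $\langle \mu,F \rangle = \int_B F \, d\mu$. Define $\Lambda_q$ to be the set of pairs
$(F,\mu) \in C_b(B) \times M(B)$ for which there is a $u \in H_q^b$ with $u = F$ on $B$ and
\begin{equation} \label{green}
Q(u,\phi) = \int_B \phi \, d\mu , \qquad \phi \in H_q^b .
\end{equation}
Truncation shows that $Q(u,\phi) = 0$ for every $\phi \in H_q$ vanishing on $B$. Thus $u = P_Bu$ is $q$-harmonic and is
determined by $F$. The domain of $\Lambda_q$ is the set of first components $F$. When $\mu$ is determined by $F$, write
$\mu = \Lambda_qF$.

Finite energy is automatic when the current is a limit of classical boundary derivatives. Let $\graph_n$ be finite subgraphs
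increasing to $\graph$. Let $\partial \graph_n$ consist of the vertices of $\graph_n$ which lie in $B$ or meet an edge
outside $\graph_n$. For $v \in \partial \graph_n$, let $\partial_{\nu}u(v)$ be the sum of the derivatives of $u$ toward $v$
along the edges of $\graph_n$.

\begin{prop} \label{classical}
Suppose $\graphbar$ is compact, and $u$ is continuous on $\graphbar$ and $q$-harmonic. If the measures
$\mu_n = \sum_{v \in \partial \graph_n} \partial_{\nu}u(v) \delta_v$ converge weak-$*$ on $\graphbar$ to $\mu$,
then $(u|_B,\mu) \in \Lambda_q$.
\end{prop}

\begin{proof}
Each interior point has a neighborhood missing $\partial \graph_n$ for large $n$, so $\mu$ is carried by $B$.
Integration by parts gives $\int_{\graph_n} u'\phi' + qu\phi = \int \phi \, d\mu_n$ for $\phi = u$ and for $\phi \in H_q^b$.
The first choice shows that $Q(u) = \langle \mu,u \rangle < \infty$, and the second then gives \eqref{green}.
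\end{proof}

The obstructions to a dense domain found below therefore apply to this more restrictive notion of current as well.

\subsection{Characteristic functions}

In this subsection $\graphbar$ is compact and weakly connected, and $q$ is integrable. For each clopen $E \subset B$ choose
$\phi_E \in \alg$ restricting to $1_E$ on $B$. If $F$ has the continuous $q$-harmonic extension $u$, the current through $E$
is defined in \cite{Carlson12} by
\begin{equation} \label{carlson}
\Lambda_q(F,E) = \int_{\graph} u (-\phi_E'' + q\phi_E).
\end{equation}
Two choices of $\phi_E$ differ by a function with compact support in the interior, so this is independent of the choice and
additive in $E$. If $u \in H_q$, integration by parts on each edge gives $\Lambda_q(F,E) = Q(u,\phi_E)$. Consequently
\begin{equation} \label{agree}
(F,\mu) \in \Lambda_q \quad \Longrightarrow \quad \mu(E) = \Lambda_q(F,E) \quad \hbox{for all clopen } E.
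\end{equation}

\begin{prop} \label{extends}
Every locally constant function on $B$ is in the domain of $\Lambda_q$. Hence $\Lambda_q$ extends the operator of
\cite[Theorem 5.2]{Carlson12}.
\end{prop}

\begin{proof}
It suffices to treat $1_{\Omega}$ for $\Omega$ clopen. Put $u = P_B\phi_{\Omega}$. The functional $\ell(g) = Q(u,g)$ on
$H_q = H_q^b$ depends only on $g|_B$. Suppose $g \ge 0$ on $B$ and $t > 0$. If $g = 0$ on $B \setminus \Omega$, then
$\min(u+tg,1)$ agrees with $u$ on $B$. Thus $Q(u) \le Q(u+tg)$, and letting $t \to 0$ gives $\ell(g) \ge 0$.
If instead $g = 0$ on $\Omega$, comparison with $\max(u-tg,0)$ gives $\ell(g) \le 0$.

So $g \mapsto \ell(g\phi_{\Omega})$ and $g \mapsto -\ell(g(1-\phi_{\Omega}))$ are positive functionals on a subspace of $C(B)$
containing the constants. They are bounded in the uniform norm, as is their difference $\ell$. The Hahn--Banach and Riesz theorems
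provide a measure satisfying \eqref{green}. The last assertion follows from \eqref{agree}.
\end{proof}

\subsection{Infinite network example: current without positivity}

It is tempting to take as the domain all continuous $F$ for which \eqref{carlson} is a measure in $E$. The next result shows that this
fails. It is related to the uniqueness theorem for currents in \cite{Georg}, where finite energy is also a hypothesis.

\begin{prop} \label{example}
For each $\alpha < 1$ there are a graph of finite volume, a function $F$ on $B$ which is H\"older continuous with exponent $\alpha$,
and a measure $\mu \in M(B)$, such that $\Lambda_0(F,E) = \mu(E)$ for all clopen $E$, but $\langle \mu,F \rangle < 0$.
\end{prop}

\begin{proof}
Choose $0 < \lambda < 1/2 < \theta < 1$ with $\log \theta / \log \lambda \ge \alpha$, and put
\[ \kappa = \frac{\theta}{\lambda}, \qquad z = \frac{2}{2\theta - 1}, \qquad r = \frac{z+2}{\kappa - 1}. \]
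A cell of generation $n$ with terminals $a,b$ is defined recursively. It consists of a path $a,a',b',b$ with edge lengths
$\lambda^n, r\lambda^n, \lambda^n$, and two cells of generation $n+1$ with terminals $a',c$ and $c,b'$, where $c$ is a new vertex.
Let $\graph$ be a cell of generation $0$, with terminals $a_0,b_0$. Its volume is finite since $2\lambda < 1$.

On the three edges of each cell of generation $n$, oriented from $a$ to $b$, give $w$ the slopes
\[ \kappa^n, \qquad -(\kappa - 1)\kappa^n, \qquad \kappa^n . \]
Then $w(b) - w(a) = -z\theta^n$ and $w(b') - w(a') = -(z+2)\theta^n$. Since $2z\theta = z+2$, the second increment equals the sum
of the increments across the two subcells, so $w$ is well defined up to a constant. The vertex condition is clear at $c$. At $a'$ and $b'$
it reads $\kappa^n = -(\kappa - 1)\kappa^n + \kappa^{n+1}$. Thus $w$ is harmonic.

Summing geometric series shows that a cell of generation $n$ has diameter $O(\lambda^n)$, and that the oscillation of $w$ on it is $O(\theta^n)$.
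A simple path of length less than $\lambda^n$ cannot cross such a cell. It therefore uses edges of at most two of them, and elsewhere on the path
$|w'| \le \kappa^n$. Hence $d(x,y) < \lambda^n$ implies $|w(x) - w(y)| = O(\theta^n)$, and $w$ extends to an $\alpha$-H\"older function on $\graphbar$.
Put $F = w|_B$.

The points of $\graphbar \setminus \graph$ in the closure of a cell of generation $n$ form a clopen set $E$. Take $\phi_E$ to rise from $0$ to $1$
on the edge $aa'$, fall back to $0$ on the edge $b'b$, and have zero derivative on all other edges. Then
$\Lambda_0(F,E) = \int w'\phi_E' = \kappa^n - \kappa^n = 0$. Similarly the currents through $\{a_0\}$ and $\{b_0\}$ are $-1$ and $1$. Every clopen set is a
finite disjoint union of sets of these types. So $\mu = \delta_{b_0} - \delta_{a_0}$, and $\langle \mu,F \rangle = -z < 0$.
\end{proof}

\section{Boundaries of separated graphs}

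This section determines the topological types of boundaries of separated graphs. The restriction comes from the fact that two functions of finite energy
cannot fill a planar set of positive area. A construction then shows that the resulting condition is sufficient.

Dimension means topological dimension of separable metrizable spaces. The following facts are in \cite[Chapter 1]{Engelking}. Dimension does not increase
on passing to subspaces. A countable union of closed subspaces of dimension at most $n$ has dimension at most $n$. A countable product of zero dimensional spaces
is zero dimensional. For nonempty spaces, $\dim (Y \cup Z) \le \dim Y + \dim Z + 1$ and $\dim (Y \times Z) \le \dim Y + \dim Z$. Every space embeds in a compact
metrizable space of the same dimension. A nonempty compact space is zero dimensional if and only if it is totally disconnected.

\subsection{Area and dimension}

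\begin{lem} \label{area}
If $f_1,f_2 \in H_0$ and $f = (f_1,f_2)$, then $f(\graphbar) \subset \real^2$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Put $A = Q_0(f_1) + Q_0(f_2)$. Fix $\delta > 0$, cover $\graphbar$ by sets $U_1,U_2,\dots$ of diameter at most $\delta$, and let
$Y_N = U_1 \cup \dots \cup U_N$. Suppose $S \subset Y_N$ is finite, with $|f(x) - f(y)| \ge \epsilon$ for distinct $x,y \in S$. For $x \in S$ define
\[ \phi_x = \max ( \epsilon/2 - |f - f(x)|, \, 0 ). \]
The sets $\{ \phi_x > 0 \}$ are pairwise disjoint, and $|\phi_x'| \le |f'|$ a.e. Hence $\sum_{x \in S} Q_0(\phi_x) \le A$.

All but at most $N$ of the points $x \in S$ lie within distance $\delta$ of another point $y \in S$. For such points $\phi_x(x) = \epsilon/2$ and $\phi_x(y) = 0$,
so \eqref{holder} gives $Q_0(\phi_x) \ge \epsilon^2/(4\delta)$. It follows that
\begin{equation} \label{count}
|S| \le N + 4\delta A/\epsilon^2 .
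\end{equation}
When $S$ is maximal, the disks of radius $\epsilon$ about the points of $f(S)$ cover $f(Y_N)$. Letting $\epsilon \to 0$ shows that $f(Y_N)$ has outer measure at most
$4\pi \delta A$. Lebesgue outer measure is continuous along increasing sequences of sets, so the same bound holds for $f(\graphbar)$. Finally let $\delta \to 0$.
\end{proof}

The next lemma uses the classical dimension estimate for N\"obeling spaces.

\begin{lem} \label{nobeling}
Suppose $Z \subset \real^{\mathbb N}$, and for all $i \ne j$ the projection of $Z$ to the coordinates $i,j$ has planar measure zero. Then $\dim Z \le 1$.
\end{lem}

\begin{proof}
Choose $t_1,t_2,\dots$ independently and uniformly in $[0,1]$. Almost surely no point $(t_i + r, t_j + s)$, with $i \ne j$ and $r,s$ rational, lies in the
corresponding projection. For such a choice, each $z \in Z$ has at most one coordinate with $z_i \in t_i + {\mathbb Q}$.

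The set $Z_{i,r} = \{ z \in Z : z_i = t_i + r \}$ is closed in $Z$. It lies in the product of a point with the zero dimensional spaces
$\real \setminus (t_j + {\mathbb Q})$, $j \ne i$. So the union of the countably many $Z_{i,r}$ has dimension at most zero. The rest of $Z$ lies in
$\prod_j (\real \setminus (t_j + {\mathbb Q}))$ and also has dimension at most zero. Thus $\dim Z \le 1$.
\end{proof}

These arguments apply to any resistance form in the sense of \cite{Kigami}. To the best of the author's knowledge, the one dimensionality of spaces with a
regular resistance form was first conjectured by Hinz and Teplyaev; see \cite{HT}. The following result is not needed in the rest of the paper.

\begin{prop} \label{resform}
Let $({\mathcal E},{\mathcal F})$ be a resistance form on $Y$, with resistance metric $R$. If $(Y,R)$ is $\sigma$-compact, in particular if it is separable and
locally compact, then $\dim Y \le 1$.
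\end{prop}

\begin{proof}
For a finite $S \subset Y$ the trace of ${\mathcal E}$ has the form ${\mathcal E}_S(g) = \frac12 \sum_{x \ne y} c_{xy}(g(x) - g(y))^2$ with $c_{xy} = c_{yx} \ge 0$. It satisfies
${\mathcal E}_S(f|_S) \le {\mathcal E}(f)$, and its resistance metric is the restriction of $R$ \cite[Section 2.3]{Kigami}. Hence
$\sum_y c_{xy} = {\mathcal E}_S(1_{\{x\}}) \ge 1/R(x,x')$ for each $x' \in S \setminus \{x\}$. With $S$ chosen as in \lemref{area}, using $R$ in place of $d$,
\[ {\mathcal E}(f_1) + {\mathcal E}(f_2) \ge \frac{\epsilon^2}{2} \sum_{x \ne y} c_{xy} \ge \frac{\epsilon^2}{2\delta} (|S| - N). \]
This gives \eqref{count}, so $(f_1,f_2)(Y)$ is a null set for all $f_1,f_2 \in {\mathcal F}$. The functions in ${\mathcal F}$ are continuous and separate points, and by the
Lindel\"of property countably many suffice. By \lemref{nobeling} they map $Y$ continuously and injectively into a space of dimension at most one. Each compact subset of $Y$ is
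thereby embedded, and the sum theorem finishes the proof.
\end{proof}

\subsection{Bounded sequences}

The next lemma substitutes for compactness of $B$. Fix a vertex $o$.

\begin{lem} \label{weak}
Every bounded sequence in $B$ has a subsequence $x_n$ such that, for some $x \in B$,
\[ d(o,x_n) - d(x,x_n) \to d(o,x), \qquad f(x_n) \to f(x) \quad \hbox{for all } f \in H_0 . \]
\end{lem}

\begin{proof}
Choose vertices $y_n$ with $d(x_n,y_n) < 1/n$, and simple paths $\gamma_n$ from $o$ to $y_n$ of length less than $d(o,y_n) + 1/n$. These lengths have a bound $L$.
By \eqref{holder} it suffices to prove the two limits for $y_n$. After passing to a subsequence, each vertex lies either on all but finitely many $\gamma_n$, or on only finitely many.
Call vertices of the first kind persistent; $o$ is one of them.

If a vertex $v$ lies on $\gamma_n$, its arclength position is between $d(o,v)$ and $d(o,v) + 1/n$. Thus $d(v,w) = |d(o,v) - d(o,w)|$ for persistent $v,w$. Let $T \le L$ be the supremum of
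$d(o,v)$ over persistent vertices, and choose persistent $v_k$ with $d(o,v_k) \to T$. This is a Cauchy sequence, with a limit $x \in \graphbar$. For fixed $k$ and large $n$,
\[ d(o,y_n) \le d(o,v_k) + d(v_k,y_n) \le d(o,y_n) + 1/n . \]
Letting $n \to \infty$ and then $k \to \infty$ gives the first limit.

Given $f \in H_0$ and $\epsilon > 0$, choose a finite union of edges $W$ with $\int_{\graph \setminus W} (f')^2 < \epsilon^2$. For large $n$, every edge of $W$ used by $\gamma_n$ has
persistent endpoints. Those which come after $v_k$ have total length at most $T - d(o,v_k) + 1/n$. Integrating $f'$ along $\gamma_n$ from $v_k$ to $y_n$ yields
\[ \limsup_{n \to \infty} |f(y_n) - f(v_k)| \le \epsilon L^{1/2} + (T - d(o,v_k))^{1/2} Q_0(f)^{1/2}. \]
Letting $\epsilon \to 0$ and $k \to \infty$ gives the second limit. If $x$ were an interior point, some $f \in H_0$ would vanish on $B$ and have $f(x) = 1$, contradicting that limit. So $x \in B$.
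\end{proof}

\subsection{Prescribing the boundary}

Suppose $K$ is a compact metrizable space, and $\psi : K \to [0,\infty]$ is lower semicontinuous and not identically infinite. Define
\[ \Gamma(\psi) = \{ (x,\psi(x)) \ : \ \psi(x) < \infty \} \subset K \times \real . \]
Spaces of this kind are familiar in dimension theory; see \cite{AD}.

The construction below modifies the hyperbolic filling of a metric space \cite{BP}. Graphs of that type are used in \cite{KLW} to induce energy forms on self similar sets.
It also relies on a theorem of Luukkainen \cite{Luuk}: every nonempty separable metrizable space has a compatible, totally bounded metric whose Assouad dimension equals its topological dimension.
In particular, if $\dim K \le 1$, there are a compatible metric $\rho$ with diameter less than $1$ and a constant $C$ such that, for $0 < s \le t$,
\begin{equation} \label{assouad}
\begin{gathered}
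\hbox{a closed ball of radius $t$ contains at most $C(t/s)^{5/4}$ points} \\
\hbox{whose mutual distances are at least $s$.}
\end{gathered}
\end{equation}

\begin{thm} \label{classify}
A space is homeomorphic to the boundary of a separated graph if and only if it is homeomorphic to some $\Gamma(\psi)$ with $\dim K \le 1$.
A compact subset of such a boundary has dimension at most one. Every nonempty compact metrizable space of dimension at most one is homeomorphic to the boundary of a separated graph with compact completion.
\end{thm}

\begin{proof}
Suppose $\graph$ is separated. The complement of the diagonal in $B \times B$ is Lindel\"of, so a sequence $f_i \in H_0$ separates the points of $B$. The map
$j = (f_1,f_2,\dots) : B \to \real^{\mathbb N}$ is continuous and injective. By \lemref{area} and \lemref{nobeling}, $\dim j(B) \le 1$. Since $j$ embeds each compact subset of $B$, these subsets
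have dimension at most one.

Embed $j(B)$ in a compact metrizable $K$ with $\dim K \le 1$. Put $\psi(j(x)) = d(o,x)$ for $x \in B$, and $\psi = \infty$ elsewhere. In \lemref{weak} one has $j(x_n) \to j(x)$ and
$d(o,x) \le \liminf d(o,x_n)$. So the sets $\{ \psi \le t \}$ are compact, and $\psi$ is lower semicontinuous. The map $x \mapsto (j(x),d(o,x))$ is a continuous bijection from $B$ to $\Gamma(\psi)$.
Suppose $j(x_n) \to j(x)$ and $d(o,x_n) \to d(o,x)$. Each subsequence has a further subsequence as in \lemref{weak}, and the point provided there is $x$ because $j$ is injective. Along this further subsequence
$d(x,x_n) \to 0$. The inverse map is therefore continuous.

For the converse, let $K$ and $\psi$ be given, and take $\rho$ as in \eqref{assouad}. For $n \ge 0$ the functions
\[ \psi_n(x) = \inf_{y \in K} \, [ \psi(y) + 2^n \rho(x,y) ] \]
are finite and $2^n$-Lipschitz, and they increase pointwise to $\psi$. Let $V_n \subset K$ be a maximal set whose points have mutual distances at least $4^{-n}$. The vertices of level $n$ are the pairs $(a,n)$ with
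$a \in V_n$. Join distinct vertices $(a,n)$ and $(b,m)$ when
\[ |n - m| \le 1, \qquad \rho(a,b) \le 2(4^{-n} + 4^{-m}), \]
by an edge of length
\[ l = 2^{-n} + 2^{-m} + |\psi_n(a) - \psi_m(b)| . \]
By \eqref{assouad} the degrees are bounded, and $|V_n| = O(2^{5n/2})$.

For $x \in K$ choose $x_n \in V_n$ with $\rho(x,x_n) < 4^{-n}$, and put $v_n(x) = (x_n,n)$. If $x \in V_n$, then $x_n = x$. The vertices $v_n(x)$ and $v_{n+1}(x)$ are adjacent. So the graph is connected, and only the
single vertex of level $0$ could have degree one. Attach a loop there, on which all functions below are taken to be constant. The resulting graph has $B = \graphbar \setminus \graph$.

Since $|\psi_n(x_n) - \psi_n(x)| \le 2^{-n}$, the edge from $v_n(x)$ to $v_{n+1}(x)$ has length at most $3 \cdot 2^{-n} + \psi_{n+1}(x) - \psi_n(x)$. Thus
\begin{equation} \label{vert}
d(v_n(x),v_m(x)) \le 6 \cdot 2^{-n} + \psi_m(x) - \psi_n(x), \qquad m \ge n .
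\end{equation}
When $\psi(x) < \infty$ the sequence $v_n(x)$ is Cauchy, and its limit $\iota(x)$ is in $B$. If $\rho(x,y) \le 4^{-n}$, then $v_n(x)$ and $v_n(y)$ are equal or adjacent, at distance at most $5 \cdot 2^{-n}$. Also
$\psi_n(y) \ge \psi_n(x) - 2^{-n}$. Two applications of \eqref{vert} now give, for $\psi(x) < \infty$, $\rho(x,y) \le 4^{-n}$ and $m \ge n$,
\begin{equation} \label{key}
d(\iota(x),v_m(y)) \le 18 \cdot 2^{-n} + 2[\psi(x) - \psi_n(x)] + \psi_m(y) - \psi(x).
\end{equation}
Letting $m \to \infty$ shows that $(x,\psi(x)) \mapsto \iota(x)$ is continuous on $\Gamma(\psi)$.

An edge of length $l$ from $(a,n)$ to $(b,m)$, with $n \le m$, satisfies
\begin{equation} \label{lip}
\rho(a,b) \le 2^{1-n} l, \qquad |\psi_n(a) - \psi_m(b)| \le l .
\end{equation}
So the map $J(a,n) = (a,\psi_n(a))$ is Lipschitz on the vertices, and extends continuously to $B$. Clearly $J(\iota(x)) = (x,\psi(x))$. To see that $B$ is homeomorphic to $\Gamma(\psi)$, it remains to show that $\iota$ is onto.

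Let $\xi \in B$ and $J(\xi) = (x,t)$. Joining the terms of a rapidly convergent sequence of vertices gives an infinite walk of finite length which starts at level $0$ and converges to $\xi$. Its levels tend to infinity.
Let $(b_n,n)$ be its last vertex of level $n$, and let $\tau_n$ be the length of the rest of the walk, so that $\tau_n \to 0$. All later vertices have level greater than $n$, so \eqref{lip} gives $\rho(b_n,x) \le 2^{1-n}\tau_n$. Hence
$|\psi_n(b_n) - \psi_n(x)| \le 2\tau_n$, and
\[ \psi(x) = \lim \psi_n(x) = \lim \psi_n(b_n) = t < \infty . \]
Apply \eqref{key} with $y = b_m$, for which $v_m(y) = (b_m,m)$. Letting $m \to \infty$ and then $n \to \infty$ gives $\xi = \iota(x)$.

To check that $\graph$ is separated, fix $c \in K$. Put $f(a,n) = \rho(c,a)$ and extend $f$ linearly to the edges. An edge whose lower level is $n$ contributes at most $(4 \cdot 4^{-n})^2/2^{-n} = 16 \cdot 8^{-n}$ to $Q_0(f)$.
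There are $O(2^{5n/2})$ such edges, so $f \in H_0$. Since $f(\iota(x)) = \rho(c,x)$, these functions separate the points of $B$.

Finally, if $\psi = 0$, then $\Gamma(\psi)$ is homeomorphic to $K$. By \eqref{vert}, every point outside the finite subgraph of levels at most $n$ is within $O(2^{-n})$ of that subgraph. So $\graphbar$ is compact.
\end{proof}

Two examples complete the picture.

\begin{prop} \label{two}
There is a separated graph whose boundary has dimension two.
\end{prop}

\begin{proof}
On $K_0 = \{0,1\}^{\mathbb N}$ put $\psi_0(a) = \sum_{n \ge 1} a_n/n$, and let $Y = \Gamma(\psi_0)$. Then $\dim Y \le 1$, and an argument of Erd\H{o}s \cite{Erdos} shows that equality holds. Suppose that a clopen set $U \subset Y$ contains the zero
sequence and lies in $\{ \psi_0 < 1 \}$. Starting with the zero sequence, for $n = 1,2,\dots$ change the $n$-th digit to $1$ if the result is in $U$, and otherwise reject the change. The sequences obtained converge in $Y$ to some $a \in U$.
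Since $\sum 1/n = \infty$, infinitely many changes are rejected. The rejected sequences lie outside $U$ and also converge to $a$ in $Y$, a contradiction.

Now take $K = K_0 \times [0,1]$, which has dimension one, and $\psi(a,t) = \psi_0(a)$. Then $\Gamma(\psi)$ is homeomorphic to $Y \times [0,1]$. A theorem of Hurewicz \cite{Hurewicz}, see also \cite{Morita}, states that the product of a one dimensional
separable metrizable space with an $n$-dimensional compact metrizable space has dimension $n+1$. So $\dim \Gamma(\psi) = 2$, and \thmref{classify} applies.
\end{proof}

\begin{prop} \label{bad}
Every compact metrizable $K$ of dimension one is homeomorphic to the boundary of a graph which has a compact completion and is not separated.
\end{prop}

\begin{proof}
Start with the graph constructed above for $\psi = 0$. Replace each edge joining two vertices of level $n$ by $|V_n|$ parallel copies. The boundary is unchanged, and the completion is still compact.

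Some connected subset of $K$ contains two distinct points $x,y$. They are joined by chains with steps at most $4^{-n}$. So the original graph has a simple path within level $n$ from $v_n(x)$ to $v_n(y)$, of length at most $2^{1-n}|V_n|$.
The new graph has $|V_n|$ edge disjoint copies of this path. Applying the Cauchy--Schwarz inequality on each copy and averaging gives
\[ |f(v_n(x)) - f(v_n(y))|^2 \le 2^{1-n} Q_0(f), \qquad f \in H_0 . \]
Thus $f(\iota(x)) = f(\iota(y))$ for all $f \in H_0$.
\end{proof}

\section{Operator Theory}

The adjoint $\Lambda_q^*$ is the set of pairs $(F,\mu) \in C_b(B) \times M(B)$ such that
\[ \langle \nu,F \rangle = \langle \mu,U \rangle \quad \hbox{for all } (U,\nu) \in \Lambda_q . \]
Say that $\Lambda_q$ is self adjoint if $\Lambda_q^* = \Lambda_q$, and densely defined if no nonzero measure annihilates its domain. For compact $B$, the Hahn--Banach theorem shows that this is density in the uniform norm.

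\begin{thm} \label{selfadj}
For every $\graph$ and $q$, the relation $\Lambda_q$ is self adjoint, and $\langle \mu,F \rangle \ge 0$ for $(F,\mu) \in \Lambda_q$. The following are equivalent:

(a) $\Lambda_q$ is densely defined;

(b) $\Lambda_q$ is single valued;

(c) $(\graph,q)$ is separated.
\end{thm}

\begin{proof}
Suppose $(F,\mu)$ and $(U,\nu)$ are in $\Lambda_q$, with extensions $u$ and $v$. By \eqref{green}, $\langle \mu,U \rangle = Q(u,v) = \langle \nu,F \rangle$ and $\langle \mu,F \rangle = Q(u) \ge 0$. In particular $\Lambda_q \subset \Lambda_q^*$.

Finite subsets of $B$ provide enough pairs to prove the reverse inclusion. For $f \in H_q$ the function $P_{S_n}f$ is bounded, and the functional $\phi \mapsto Q(P_{S_n}f,\phi)$ vanishes whenever $\phi = 0$ on $S_n$. It is therefore a linear combination
of evaluations at the points of $S_n$. That is,
\begin{equation} \label{atoms}
((P_{S_n}f)|_B,\nu) \in \Lambda_q \quad \hbox{for some $\nu$ carried by $S_n$.}
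\end{equation}

Let $(F,\mu) \in \Lambda_q^*$. If a measure $\nu$ carried by $S_n$ annihilates $H_q$, then $(0,\nu) \in \Lambda_q$, and so $\langle \nu,F \rangle = 0$. By finite dimensional linear algebra, some $f_n \in H_q$ agrees with $F$ on $S_n$. Put
$u_n = P_{S_n}f_n$, and let $\nu_n$ be the corresponding measure in \eqref{atoms}. \lemref{proj} gives $|u_n| \le \| F \|$, and
\[ Q(u_n) = \langle \nu_n,u_n \rangle = \langle \nu_n,F \rangle = \langle \mu,u_n \rangle \le \| \mu \| \, \| F \| . \]
Also $u_n = P_{S_n}u_m$ for $m \ge n$. By \lemref{limit} the $u_n$ converge to a function $u = P_Bu \in H_q^b$, and $u = F$ on $B$ by continuity.

Given $\phi \in H_q^b$, put $\phi_n = P_{S_n}\phi$, with measure $\sigma_n$ from \eqref{atoms}. Then
\[ Q(u,\phi_n) = \langle \sigma_n,F \rangle = \langle \mu,\phi_n \rangle . \]
By \lemref{limit} the left side tends to $Q(u,P_B\phi) = Q(u,\phi)$. The $\phi_n$ are uniformly bounded and converge pointwise to $\phi$ on $B$, so the right side tends to $\langle \mu,\phi \rangle$. Hence $(F,\mu) \in \Lambda_q$, proving self adjointness.

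A measure $\mu$ annihilates the domain exactly when $(0,\mu) \in \Lambda_q^* = \Lambda_q$. This shows that (a) and (b) are equivalent. By \eqref{green}, $(0,\mu) \in \Lambda_q$ exactly when $\mu$ annihilates $H_q^b$. If (c) fails, some $\delta_x$ or
$\delta_x - \delta_y$ with $x \ne y$ has this property.

Suppose (c) holds and $\mu$ annihilates $H_q^b$. Given $F \in C_b(B)$ and $\epsilon > 0$, choose a compact $K \subset B$ with $|\mu|(B \setminus K) < \epsilon$. The Stone--Weierstrass theorem, followed by truncation, provides $f \in H_q^b$ with
$|f - F| < \epsilon$ on $K$ and $|f| \le \| F \|$ everywhere. Then $|\langle \mu,F \rangle| \le \epsilon \| \mu \| + 2\epsilon \| F \|$. So $\mu = 0$.
\end{proof}

More can be said when the completion is compact. In the separated case this completion is a metric graph version of the Royden compactification, and the solvability statements below parallel those of \cite{GHKLW,HS,Kasue}.

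\begin{thm} \label{compact}
Suppose $\graphbar$ is compact. The domain of $\Lambda_q$ is uniformly dense in $C(B)$ if and only if $q$ is integrable over $\graph$ and $R(x,y) > 0$ for all distinct $x,y \in B$.

In that case every $F \in C(B)$ has a unique continuous $q$-harmonic extension. If $q$ is not a.e. zero, $\Lambda_q$ maps its domain bijectively onto $M(B)$, and the inverse is compact from $M(B)$ to $C(B)$. If $q = 0$, the same holds for functions modulo
constants and measures of total mass zero.
\end{thm}

\begin{proof}
The criterion follows from \thmref{selfadj} and \lemref{sep}. When it holds, choose $f_n \in H_q$ converging to $F$ uniformly on $B$. By \lemref{proj} the functions $P_Bf_n$ converge uniformly on $\graphbar$. The solutions of $u'' = qu$ on an edge form a two dimensional space,
so the derivatives converge too, and the limit is $q$-harmonic. Uniqueness follows from \eqref{maxprin}.

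If $\int_e q > 0$ for an edge $e$, then $\min_e f^2 \le Q(f)/\int_e q$. With \eqref{holder} this gives $\sup |f| \le C Q(f)^{1/2}$, so $H_q$ is a Hilbert space with inner product $Q$. For each $\mu \in M(B)$ there is then a unique solution $u$ of \eqref{green}, and
$Q(u)^{1/2} \le C \| \mu \|$. Compactness follows from \eqref{holder} and the Arzel\`a--Ascoli theorem. For $q = 0$, taking $\phi = 1$ shows that $\mu(B) = 0$ is necessary, and the same argument applies in $H_0$ modulo constants.
\end{proof}

For graphs of finite volume the domain can be described entirely in terms of \eqref{carlson}.

\begin{thm} \label{domain}
Suppose $\graph$ has finite volume and $q$ is integrable. A function $F \in C(B)$ is in the domain of $\Lambda_q$ if and only if $F$ is Lipschitz and $\Lambda_q(F,E)$ is bounded as $E$ ranges over the clopen subsets of $B$. The Lipschitz condition cannot be replaced by a H\"older
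condition with any exponent less than one.
\end{thm}

\begin{proof}
Suppose $\Lambda_qF = \mu$, with extension $u$. Boundedness follows from \eqref{agree}. For $t \in \real$ and $h > 0$, use $\phi = \min(1,\max(u-t,0)/h)$ in \eqref{green} to get
\[ \frac{1}{h} \int_{\{ t < u < t+h \}} (u')^2 \le \| \mu \| + \int_{\graph} q|u| . \]
If $x$ is inside an edge and $u'(x) \ne 0$, take $t = u(x)$ and let $h \to 0$. The part of the integral near $x$ shows that the lower limit of the left side is at least $|u'(x)|$. So $u'$ is bounded, and $F$ is Lipschitz.

Conversely, a Lipschitz $F$ has a Lipschitz extension $f$ to $\graphbar$. Since the volume is finite, $f \in H_q$, and $u = P_Bf$ is the continuous $q$-harmonic extension of $F$. The bounded additive function $E \mapsto Q(u,\phi_E)$ defines a bounded functional on the locally constant
functions, and so a measure $\mu$. Because $u = P_Bu$, the identity \eqref{green} holds for every $\phi \in H_q$ which is locally constant on $B$. It remains to approximate a general $\phi \in H_q$ by such functions.

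Let $W$ be a finite connected subgraph. The edges outside $W$ form finitely many connected subgraphs $\graph'$, whose closures cover all but finitely many points of $B$. The image under $\phi$ of the closure of $\graph'$ is an interval of length at most $\int_{\graph'} |\phi'|$. Since $\phi'$ is
integrable, enlarging $W$ shows that the compact set $\phi(B)$ has measure zero. Let $g_k$ be the primitive, vanishing at $0$, of the characteristic function of $\{ t : {\rm dist}(t,\phi(B)) > 1/k \}$. Then $g_k \circ \phi$ is locally constant on $B$ and converges uniformly to $\phi$. As $\phi' = 0$ a.e. on the
preimage of a null set, dominated convergence gives $Q(\phi - g_k \circ \phi) \to 0$. This proves \eqref{green}.

The function in \propref{example} is not in the domain, by \eqref{agree} and nonnegativity. This proves the last assertion.
\end{proof}

The operator theory and the results of the previous section combine to give the classification.

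\begin{thm} \label{main}
(a) A space is homeomorphic to $\partial \graphbar$ for some pair $(\graph,q)$ with $\Lambda_q$ densely defined if and only if it is homeomorphic to $\Gamma(\psi)$, where $\psi$ is a lower semicontinuous function, with values in $[0,\infty]$ and not identically infinite, on a compact metrizable space of dimension
at most one. Such a boundary has dimension at most two, and dimension two occurs. In all these cases $\Lambda_q$ is a self adjoint, nonnegative operator.

(b) Let $K$ be a nonempty compact metrizable space, and consider graphs with $\graphbar$ compact and $\partial \graphbar$ homeomorphic to $K$, with $q$ integrable.
If $\dim K = 0$, then $\Lambda_q$ is densely defined for all of them.
If $\dim K = 1$, it is densely defined for some of these graphs and not for others.
If $\dim K \ge 2$, it is never densely defined, even when $\graphbar$ is allowed to be noncompact and $q$ nonintegrable.
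\end{thm}

\begin{proof}
By \thmref{selfadj} and \lemref{sep}, a dense domain implies that $\graph$ is separated, and the converse holds for integrable $q$. Part (a) now follows from \thmref{classify}, the product inequality for dimension, and \propref{two}.

In part (b), if $\dim K = 0$, then $\graphbar$ is weakly connected and \lemref{sep} applies. If $\dim K = 1$, the two kinds of graph are provided by \thmref{classify} and \propref{bad}. If $\dim K \ge 2$, \thmref{classify} shows that no separated graph has boundary homeomorphic to $K$.
\end{proof}

\end{document}
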